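\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sct}[1]{\mathfrak{S}_{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}

\begin{document}
\title{Sloshing without quasimodes:\\ A short proof of the two-term eigenvalue asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the two-term asymptotic formula for planar sloshing eigenvalues, which was conjectured by Fox and Kuttler and established by Levitin, Parnovski, Polterovich and Sher. Green's formula shows that every large eigenvalue of a trapezoid satisfies a quantization condition modulo $\pi$. The integer in this condition does not change as the trapezoid is deformed into a rectangle, where it is known. Neither quasimodes nor a completeness argument are required. The proof applies to all corner angles in $(0,\pi)$, and improves the remainder estimate when the walls are straight near the corners.
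\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The sloshing problem}
Identify $\mathbb R^2$ with $\mathbb C$ by $z=x+\ir y$. Suppose that the boundary of a bounded, simply connected Lipschitz domain $\Omega$ contains the segment $S=(A,B)$, where $A=0$ and $B=L>0$, and that $\Omega$ adjoins $S$ from below. We call $S$ the \emph{sloshing surface} and $\W=\partial\Omega\setminus S$ the \emph{walls}, and write $\alpha$ and $\beta$ for the interior angles at $A$ and $B$. The walls are \emph{straight near the corners} if they are line segments in some neighbourhoods of $A$ and $B$.

The free oscillations of an ideal fluid in a canal with cross-section $\Omega$ are governed by the \emph{sloshing problem}
\begin{equation}\label{eq:slosh}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\W,\qquad \partial_nu=\lambda u\ \text{ on }S,
\end{equation}
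where $n$ is the outward normal. Its eigenvalues $0=\lambda_1<\lambda_2\le\dots\nearrow\infty$ are given by the variational principle
\begin{equation}\label{eq:minmax}
\lambda_k=\min_{E}\ \max_{0\ne u\in E}\ \frac{\int_\Omega|\nabla u|^2}{\int_Su^2},
\end{equation}
in which $E$ runs over the $k$-dimensional subspaces of $H^1(\Omega)$ on which the trace map to $S$ is injective.

\subsection{Asymptotics of the sloshing eigenvalues}
For $\alpha=\beta=\pi/2$, the behaviour of $\lambda_k$ as $k\to\infty$ was studied by Davis \cite{Davis} and Ursell \cite{Ursell}. A two-term formula for general equal angles was conjectured by Fox and Kuttler \cite{FK}; see also the formal analysis in \cite{DW}. Levitin, Parnovski, Polterovich and Sher \cite[Theorem 1.1]{LPPS1} proved such a formula for any two acute angles. Our aim is to give a simple proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
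Let $\Omega$ be as above, with walls of class $C^1$ near $A$ and $B$, and let $0<\beta\le\alpha<\pi$. Then, as $k\to\infty$,
\begin{equation}\label{eq:main}
\lambda_kL=\pi\left(k-\frac12\right)-\frac{\pi^2}{8}\left(\frac1\alpha+\frac1\beta\right)+r(k),\qquad r(k)=o(1).
\end{equation}
For walls which are straight near the corners,
\begin{equation}\label{eq:rem}
r(k)=o\left(k^{\frac12-\frac{\pi}{2\alpha}}\right).
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{LPPS1} it is assumed that $\alpha<\pi/2$, and the remainder for straight walls is $O(k^{1-\pi/(2\alpha)})$. The same paper treats right angles under a local John's condition, and predicts that \eqref{eq:main} persists for obtuse angles.

\begin{remark}
The Steklov problem on curvilinear polygons was studied in \cite{LPPS2}, where the enumeration of eigenvalues relies on \cite{LPPS1}. Galkowski, Malagutti and Wang \cite{GMW} have recently found another approach to that problem, which covers all angles in $(0,2\pi)$ and gives essentially optimal remainders. It rests on a scattering theory for Dirichlet-to-Neumann maps, built with a second microlocal calculus and a limiting absorption principle. Like our argument, it includes an a priori analysis of the true eigenfunctions. A sloshing corner of angle $\alpha$ is locally one half of a Steklov corner of angle $2\alpha$, so \cite{GMW} suggests that the best exponent in \eqref{eq:rem} is $-\pi/\alpha$. We do not pursue this.
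\end{remark}

\subsection{Outline of the approach}
The proof in \cite{LPPS1} glues two solutions of the sloping beach problem into a quasimode, and so finds an eigenvalue near each predicted value. The hard part is then to exclude other eigenvalues. This takes a second, exponentially accurate family of quasimodes for the angles $\pi/2q$, the spectral asymptotics of differential equations of order $2q$, and a Bary--Krein argument.

We prove the opposite implication: \emph{every} large eigenvalue lies near a predicted value. This alone is enough. Indeed, under a deformation of the domain the $k$th eigenvalue moves continuously, so it cannot pass from one predicted value to the next, and for a rectangle we know which one it is near.

To obtain the implication, we take the Wronskian of an eigenfunction $u$ with a plane wave $\er^{\lambda y}\cos(\lambda x-\theta)$ across a vertical segment. The result is a sinusoidal function of $\theta$. By Green's formula, it almost vanishes at the phase of the sloping beach solution attached to $A$, and also at the phase of the one attached to $B$. Green's formula for $u$ and its own dilations shows that the amplitude of the sinusoid is not small. Hence the two phases almost agree modulo $\pi$.

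Several ingredients are borrowed. The sloping beach solutions are due to Peters \cite{Peters}. Their use in this problem, and the idea of deforming the domain to a rectangle, come from \cite{LPPS1}. So does the treatment of $C^1$ walls by domain monotonicity, which is attributed there to Buhovski. The reflection in Lemma \ref{lem:wave} is a classical device of water wave theory, see Lewy \cite{Lewy}, as is integration against $\er^{\lambda y}$ along a vertical line, see John \cite{John}. Formula \eqref{eq:rellich} is an identity of Rellich type \cite{Rellich}.

\subsection{Plan of the paper}
In Section \ref{sec:quant} we derive the quantization condition for trapezoids. In Section \ref{sec:enum} we enumerate the eigenvalues and deduce Theorem \ref{thm:main}. Appendix \ref{app:peters} contains a short construction of the Peters solutions, with all the estimates that we need. Only textbook facts on Sobolev spaces, elliptic regularity and holomorphic functions are used without proof.

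\section{The quantization condition for trapezoidal domains}\label{sec:quant}

Since $\lambda_kL$ is scale invariant, we take $L=1$. Fix $0<\delta<\pi/4$ and $0<h\le\frac1{16}\sin2\delta$, and put $I=[2\delta,\pi-2\delta]$.

\smallskip
\noindent\textbf{Convention:} \emph{Until subsection \ref{subs:curv}, the angles $\alpha,\beta$ are arbitrary points of $I$. Constants $C>0$ depend only on $\delta$ and $h$, and all $O$ and $o$ estimates are uniform in the angles and in the choice of the eigenfunction.}

\subsection{The sloping beach problem}
Let $\Sct\alpha=\{-\alpha<\arg z<0\}$, and set
\[
\mu_\alpha=\frac{\pi}{2\alpha}>\frac12,\qquad \chi_\alpha=\frac\pi4(1-\mu_\alpha).
\]
In this notation the main terms of \eqref{eq:main} are
\[
\sigma_k(\alpha,\beta):=\pi(k-1)+\chi_\alpha+\chi_\beta .
\]
The next result goes back to Peters \cite{Peters}; for acute angles the remainder estimate is in \cite[Theorem 2.1]{LPPS1}. We prove it in Appendix \ref{app:peters}.

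\begin{theorem}\label{thm:peters}
There is a real harmonic function $\phi_\alpha$ in $\Sct\alpha$, smooth on $\overline{\Sct\alpha}\setminus\{0\}$ and of class $H^1$ near $0$, such that $\partial_y\phi_\alpha=\phi_\alpha$ for $\arg z=0$, $\partial_n\phi_\alpha=0$ for $\arg z=-\alpha$, and
\begin{equation}\label{eq:peters}
\phi_\alpha(z)=\er^y\cos(x-\chi_\alpha)+R_\alpha(z),\qquad |R_\alpha(z)|+|z|\,|\nabla R_\alpha(z)|\le C|z|^{-\mu_\alpha}.
\end{equation}
\end{theorem}

\subsection{Trapezoids}\label{subs:trap}
Consider the trapezoid
\[
T=T_{\alpha,\beta}=\{-4h<y<0,\ \ -y\cot\alpha<x<1+y\cot\beta\}.
\]
By the choice of $h$, it contains $(\frac14,\frac34)\times(-4h,0)$. We impose the condition $\partial_yu=\lambda u$ on $S$, the Neumann condition on the two lateral sides, and either the Neumann or the Dirichlet condition on the bottom side $y=-4h$. The eigenvalues are denoted by $\lambda_k^N(\alpha,\beta)$ and $\lambda_k^D(\alpha,\beta)$, respectively, or by $\lambda_k(\alpha,\beta)$ in statements valid for both. They are given by \eqref{eq:minmax} on $T$, with trial functions vanishing on the bottom in the Dirichlet case.

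For the rectangle $\Pi=T_{\pi/2,\pi/2}$, separation of variables gives $\lambda_k^N=\omega\tanh 4h\omega$ and $\lambda_k^D=\omega\coth4h\omega$, where $\omega=\pi(k-1)$ and the second expression means $1/(4h)$ if $k=1$. As $\chi_{\pi/2}=0$, we have
\begin{equation}\label{eq:rect}
\lambda_k(\pi/2,\pi/2)=\sigma_k(\pi/2,\pi/2)+o(1).
\end{equation}
The map
\[
\Phi_{\alpha,\beta}(x,y)=\bigl(x-(1-x)y\cot\alpha+xy\cot\beta,\ y\bigr)
\]
is a diffeomorphism of $\overline\Pi$ onto $\overline T$ which fixes $S$ pointwise and has Jacobian in $[\frac12,\frac32]$. It pulls the Dirichlet integral back to a form $Q_{\alpha,\beta}$ on $H^1(\Pi)$, whose coefficient matrix is positive definite and continuous on the compact set $I^2\times\overline\Pi$. The variational principle therefore shows that
\begin{equation}\label{eq:cont}
\lambda_k(\alpha,\beta)\ \text{ is continuous on } I^2,\qquad\text{and}\qquad\lambda_k(\alpha,\beta)\ge(k-1)/C.
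\end{equation}

For the rest of this section, $u$ is a real eigenfunction of either problem on $T$, with a sufficiently large eigenvalue $\lambda$. By elliptic regularity it is smooth on $\overline T$ away from the vertices. We normalise it so that
\[
\int_Su^2=1,\qquad\int_T|\nabla u|^2=\lambda,\qquad\text{and put}\quad M=1+\|u\|_{L^2(T)}.
\]
Our goal is the following quantization condition.

\begin{proposition}\label{prop:quant}
Let $\mu=\min(\mu_\alpha,\mu_\beta)$. Then, as $\lambda\to\infty$,
\[
\dist(\lambda-\chi_\alpha-\chi_\beta,\ \pi\mathbb Z)\le CM\lambda^{-\mu}=o\bigl(\lambda^{\frac12-\mu}\bigr).
\]
\end{proposition}

\subsection{Eigenfunctions away from the corners}

\begin{lemma}\label{lem:M}
We have $M=o(\sqrt\lambda)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Take any sequence of normalised eigenfunctions $u_j$ on trapezoids $T_{\alpha_j,\beta_j}$, with the same bottom condition and with eigenvalues $\nu_j\to\infty$. Set $w_j=\nu_j^{-1/2}u_j\circ\Phi_{\alpha_j,\beta_j}$. It is enough to show that a subsequence of $w_j$ tends to zero in $L^2(\Pi)$.

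Since $Q_{\alpha_j,\beta_j}(w_j,w_j)=1$ and $\|w_j\|_{L^2(S)}\to0$, the sequence is bounded in $H^1(\Pi)$. Along a subsequence, $(\alpha_j,\beta_j)\to(\alpha,\beta)$, and $w_j\to w$ weakly in $H^1(\Pi)$ and strongly in $L^2(\Pi)$. The limit $w$ is an admissible trial function vanishing on $S$, so the eigenvalue equation gives
\[
Q_{\alpha_j,\beta_j}(w_j,w)=\nu_j\int_Sw_jw=0 .
\]
In the limit $Q_{\alpha,\beta}(w,w)=0$. Thus $w$ is constant, and hence zero.
\end{proof}

Introduce the plane waves
\[
p_\theta(z)=\er^{\lambda y}\cos(\lambda x-\theta),\qquad\theta\in\mathbb R,
\]
and the vertical and horizontal segments
\[
\Gamma=\{\tfrac12\}\times[-h,0],\qquad\Sigma=\overline T\cap\{y=-h\}.
\]
We write $\|v\|_{j,K}$ for the maximum over $K$ of the moduli of all partial derivatives of $v$ of order at most $j$. Even reflection in the lateral sides and interior estimates for harmonic functions give
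\begin{equation}\label{eq:sigma}
\|u\|_{2,\Sigma}\le CM.
\end{equation}
On $\Gamma$ the same bound holds after subtracting a plane wave.

\begin{lemma}\label{lem:wave}
Near $\Gamma$ one has $u=ap_{\theta_0}+\eta$, where $a,\theta_0\in\mathbb R$, $|a|\le C$ and $\|\eta\|_{2,\Gamma}\le CM$.
\end{lemma}

\begin{proof}
Let $D_\rho$ be the disc of radius $\rho$ centred at $\frac12$. In the lower half of $D_{4h}$, the function $\lambda u-u_y$ is harmonic, has $L^2$ norm at most $\lambda M$, and vanishes on $S$. Its odd extension is therefore equal to $\Im F$, where $F$ is holomorphic in $D_{4h}$ and $F(\frac12)=0$. By interior estimates, $|F|\le C\lambda M$ on $\overline{D_{3h}}$. Solve the equation $G'+\ir\lambda G=F$ by setting
\[
G(z)=\int_{z_0}^z\er^{\ir\lambda(\zeta-z)}F(\zeta)\,\dr\zeta,\qquad z_0=\tfrac12+3\ir h .
\]
If $z\in D_{2h}$ and $\zeta\in[z,z_0]$, then $\Im(\zeta-z)\ge|\zeta-z|/5$. Hence
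\[
|G(z)|\le C\lambda M\int_0^\infty\er^{-\lambda t/5}\,\dr t\le CM\qquad\text{in }D_{2h}.
\]
By Cauchy's estimates, $\eta:=\Re G$ satisfies $\|\eta\|_{2,\overline{D_h}}\le CM$.

The imaginary part of the equation for $G$ reads $\lambda\eta-\eta_y=\lambda u-u_y$. Thus $u-\eta=c(x)\er^{\lambda y}$ in the lower half of $D_{2h}$. This function is harmonic, so $c''+\lambda^2c=0$, that is, $u-\eta=ap_{\theta_0}$. Finally, $|\nabla p_{\theta_0}|=\lambda\er^{\lambda y}$. Integrating $|\nabla(u-\eta)|^2$ over the lower half of $D_h$, we get $a^2\lambda\le C(\lambda+M^2)$, and $|a|\le C$ by Lemma \ref{lem:M}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quant}}
Define the Wronskian
\[
J(v)=\int_\Gamma(u_xv-uv_x)\,\dr y .
\]
Since $\int_\Gamma\lambda\er^{\lambda y}\,\dr y\le1$, Lemma \ref{lem:wave} gives $\int_\Gamma(|u|+|u_x|)\,\dr y\le CM$, and so
\begin{equation}\label{eq:Jbound}
|J(v)|\le CM\|v\|_{1,\Gamma}.
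\end{equation}

Let $T_A=T\cap\{x<\frac12,\ y>-h\}$, and let $\Sigma_A\subset\Sigma$ be its bottom side. Suppose that $v\in H^1(T_A)$ is harmonic, is smooth on $\overline{T_A}\setminus\{A\}$, and satisfies $v_y=\nu v$ on the top side, for some constant $\nu$, and the Neumann condition on the left side. Then Green's formula $\int_{\partial T_A}(v\,\partial_nu-u\,\partial_nv)=0$ becomes
\begin{equation}\label{eq:green}
J(v)=(\nu-\lambda)\int_0^{1/2}u(x,0)v(x,0)\,\dr x+\int_{\Sigma_A}(u_yv-uv_y)\,\dr x .
\end{equation}
The corner $A$ causes no difficulty here. The identity $\int_{T_A}\nabla v\cdot\nabla\psi=\int_{\partial T_A}\psi\,\partial_nv$ holds for smooth $\psi$ vanishing near $A$, and such functions are dense in $H^1(T_A)$. The boundary conditions give $\partial_nv\in L^2(\partial T_A)$, so the identity extends to $\psi=u$. The same is true with $u$ and $v$ interchanged.

The reflection $x\mapsto1-x$ exchanges the roles of $A$ and $B$ and changes the sign of $J$. Thus each consequence of \eqref{eq:green} has a counterpart at $B$.

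\smallskip
\noindent\emph{Step 1: Peters solutions.}
Apply \eqref{eq:green} to $v(z)=\phi_\alpha(\lambda z)=p_{\chi_\alpha}(z)+R_\alpha(\lambda z)$, for which $\nu=\lambda$. By \eqref{eq:peters} and the exponential decay of the plane wave,
\[
\|R_\alpha(\lambda\,\cdot)\|_{1,\Gamma\cup\Sigma_A}+\|p_{\chi_\alpha}\|_{1,\Sigma_A}\le C\lambda^{-\mu_\alpha}.
\]
Together with \eqref{eq:sigma} and \eqref{eq:Jbound}, this proves the first of the estimates
\begin{equation}\label{eq:zeros}
|J(p_{\chi_\alpha})|\le CM\lambda^{-\mu_\alpha},\qquad|J(p_{\lambda-\chi_\beta})|\le CM\lambda^{-\mu_\beta}.
\end{equation}
The second is its counterpart at $B$, because $\er^{\lambda y}\cos(\lambda(1-x)-\chi_\beta)=p_{\lambda-\chi_\beta}$.

\smallskip
\noindent\emph{Step 2: dilations.}
For $0<t<1$ we have $tT_A\subset T_A$, so \eqref{eq:green} applies to $v(z)=u(tz)$, with $\nu=t\lambda$. All three terms vanish at $t=1$. Divide by $t-1$ and let $t\nearrow1$, using the smoothness of $u$ near $\Gamma\cup\Sigma_A$ and the continuity of dilations in $L^2$. In view of \eqref{eq:sigma}, the result and its counterpart at $B$ are
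\begin{align*}
J(xu_x+yu_y)&=\lambda\int_0^{1/2}u(x,0)^2\,\dr x+O(M^2),\\
-J\bigl((x-1)u_x+yu_y\bigr)&=\lambda\int_{1/2}^1u(x,0)^2\,\dr x+O(M^2).
\end{align*}
Adding them, we obtain
\begin{equation}\label{eq:rellich}
J(u_x)=\lambda+O(M^2).
\end{equation}
By Lemma \ref{lem:wave}, $u_x=\lambda ap_{\theta_0-\pi/2}+\eta_x$ near $\Gamma$, and $J(\eta_x)=O(M^2)$ by \eqref{eq:Jbound}. Lemma \ref{lem:M} now yields
\begin{equation}\label{eq:ampl}
aJ(p_{\theta_0-\pi/2})=1+O(M^2/\lambda)=1+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison of phases.}
As $p_\theta=p_0\cos\theta+p_{\pi/2}\sin\theta$, there are $b\ge0$ and $\theta_1\in\mathbb R$ such that $J(p_\theta)=b\sin(\theta-\theta_1)$ for all $\theta$. From \eqref{eq:ampl} and $|a|\le C$ we get $b\ge1/C$. By \eqref{eq:zeros}, both $\chi_\alpha$ and $\lambda-\chi_\beta$ then lie within $CM\lambda^{-\mu}$ of $\theta_1+\pi\mathbb Z$. Their difference is therefore within $CM\lambda^{-\mu}$ of $\pi\mathbb Z$, and Lemma \ref{lem:M} completes the proof. \qed

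\section{Enumeration of eigenvalues and proof of Theorem \ref{thm:main}}\label{sec:enum}

\subsection{Deformation to a rectangle}

\begin{proposition}\label{prop:trap}
Let $\mu=\min(\mu_\alpha,\mu_\beta)$. For either condition on the bottom of the trapezoid,
\[
\lambda_k(\alpha,\beta)=\sigma_k(\alpha,\beta)+o\bigl(k^{\frac12-\mu}\bigr)\qquad\text{as }k\to\infty.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cont} and Proposition \ref{prop:quant}, the function $\lambda_k-\sigma_k$ is continuous on the square $I^2$, and its distance to $\pi\mathbb Z$ is $o(k^{1/2-\mu})$ uniformly. Since $\mu>\frac12$, for large $k$ this distance is less than $1$ on the whole square. The square is connected, so the nearest point of $\pi\mathbb Z$ does not depend on $(\alpha,\beta)$. By \eqref{eq:rect}, for large $k$ this point is $0$.
\end{proof}

\subsection{Domains with curvilinear walls}\label{subs:curv}

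\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon>0$ be small, and choose $\delta$ so that $\alpha\pm\varepsilon$ and $\beta\pm\varepsilon$ belong to $I$. Near $A$ and $B$ the walls are $C^1$ graphs $x=\xi_A(y)$ and $x=\xi_B(y)$, $y\le0$, with $\xi_A'(0)=-\cot\alpha$ and $\xi_B'(0)=\cot\beta$. The rest of $\W$ is at a positive distance from $S$. Hence, if $h$ is small enough, the set
\[
\Omega_h=\{-4h<y<0,\ \xi_A(y)<x<\xi_B(y)\}
\]
is contained in $\Omega$, is separated from the rest of $\Omega$ by its bottom side, and satisfies
\[
T_{\alpha-\varepsilon,\beta-\varepsilon}\subset\Omega_h\subset T_{\alpha+\varepsilon,\beta+\varepsilon}.
\]
A trial function on $\Omega$ can be restricted to the smaller trapezoid. A trial function on the larger trapezoid which vanishes on the bottom can be restricted to $\Omega_h$ and then extended by zero to $\Omega$. Neither operation changes the trace on $S$ or increases the Dirichlet integral. By \eqref{eq:minmax},
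\begin{equation}\label{eq:bracket}
\lambda_k^N(\alpha-\varepsilon,\beta-\varepsilon)\le\lambda_k(\Omega)\le\lambda_k^D(\alpha+\varepsilon,\beta+\varepsilon).
\end{equation}
The differences $\sigma_k(\alpha\pm\varepsilon,\beta\pm\varepsilon)-\sigma_k(\alpha,\beta)$ are independent of $k$ and tend to zero with $\varepsilon$. Applying Proposition \ref{prop:trap} to both sides of \eqref{eq:bracket}, and letting first $k\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{eq:main}.

If the walls are straight near the corners, then $\Omega_h=T_{\alpha,\beta}$ for small $h$, and \eqref{eq:bracket} holds with $\varepsilon=0$. Proposition \ref{prop:trap}, with $\mu=\pi/(2\alpha)$, then gives \eqref{eq:rem}.
\end{proof}

\begin{remark}
For $\beta\le\alpha\le\pi/2$, the estimate \eqref{eq:rem} improves to $r(k)=O(k^{-\pi/(2\alpha)})$. Indeed, let $u$ be as in Section \ref{sec:quant}. By Green's formula, the integral of $uu_y$ over a horizontal section of $T$ equals $\lambda$ minus the Dirichlet integral above that section, and is therefore non-negative. For these angles the sections also expand as $y$ increases. Hence the integral of $u^2$ over a section is non-decreasing in $y$, and is at most $\int_Su^2=1$. So $M\le C$ in Proposition \ref{prop:quant}.
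\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:peters}}\label{app:peters}

We use the contour integral of Peters \cite{Peters}, but write its density as a Mellin integral, in the manner of Malyuzhinets \cite{Mal}. This formula converges in the whole sector that we need, so no analytic continuation is required. The phase comes from an inversion symmetry; a related substitution is used in \cite[Appendix A]{LPPS1}. Throughout, $\mu=\mu_\alpha$ and $\gamma=\pi/2+\delta$.

\subsection{An auxiliary function}
Let $\Theta$ be the sector $|\arg\zeta|\le\alpha+\gamma$ on the Riemann surface of the logarithm, where $\pm\ir$ stands for $\er^{\pm\ir\pi/2}$. Note that $\alpha+\gamma\le3\pi/2-\delta$. For $\zeta\in\Theta$, set
\[
\ell(\zeta)=\frac1{2\ir}\int_{\frac12-\ir\infty}^{\frac12+\ir\infty}K(s)\zeta^{-s}\,\dr s,\qquad K(s)=\frac{\sin\bigl((\alpha-\frac\pi2)s\bigr)}{s\,\sin(\alpha s)\sin(\pi s)}.
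\]

\begin{lemma}\label{lem:ell}
The function $\ell$ is holomorphic near $\Theta$ and has the following properties:
\begin{enumerate}
\item[(a)] $|\ell(\zeta)|\le C|\zeta|^{-1/2}$ and $\ell(\bar\zeta)=\overline{\ell(\zeta)}$ in $\Theta$;
\item[(b)] $\ell(\zeta)-\ell(1/\zeta)=(\mu-1)\log\zeta$ in $\Theta$, and $\Im\ell(-\ir)=\chi_\alpha$;
\item[(c)] $\Im\ell(\zeta)=\arg(1+\ir/\zeta)$ for $\arg\zeta=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\alpha-\pi/2|\le\pi/2-2\delta$. Therefore, for $\zeta\in\Theta$, $|\Re s|\le\frac12$ and $|s|\ge\frac12$,
\[
|K(s)\zeta^{-s}|\le C|\zeta|^{-\Re s}\er^{-\delta|\Im s|}.
\]
Together with $K(\bar s)=\overline{K(s)}$, this proves holomorphy and (a).

Since $K$ is even, $\ell(1/\zeta)$ is given by the same integral as $\ell(\zeta)$, taken along $\Re s=-\frac12$. The only pole between the two lines is $s=0$, where $K(s)=(1-\mu)/(\pi s^2)+O(1)$. The residue theorem gives the identity in (b). At $\zeta=-\ir$ it reads $2\Im\ell(-\ir)=(1-\mu)\pi/2$, by (a).

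For (c), recall the formula
\[
\ell_0(\zeta):=\log(1+1/\zeta)=\frac1{2\ir}\int_{\frac12-\ir\infty}^{\frac12+\ir\infty}\frac{\zeta^{-s}}{s\sin(\pi s)}\,\dr s,\qquad|\arg\zeta|<\pi,
\]
which is checked for $\zeta>1$ by summing the residues at $s=1,2,\dots$. For $\rho>0$ it gives
\[
\ell(\rho\er^{\ir\alpha})-\ell(\rho\er^{-\ir\alpha})
=-\int_{\frac12-\ir\infty}^{\frac12+\ir\infty}\frac{\sin\bigl((\alpha-\frac\pi2)s\bigr)}{s\sin(\pi s)}\rho^{-s}\,\dr s
=\ell_0\bigl(\rho\er^{\ir(\alpha-\frac\pi2)}\bigr)-\ell_0\bigl(\rho\er^{-\ir(\alpha-\frac\pi2)}\bigr).
\]
Dividing by $2\ir$, we obtain (c).
\end{proof}

Now put
\[
g(\zeta)=\er^{\ell(\zeta)},\qquad q(\zeta)=\frac{\zeta g(\zeta)}{\zeta+\ir}.
\]
The only pole of $q$ in $\Theta$ is $-\ir$. By Lemma \ref{lem:ell}, $g$ is real for $\arg\zeta=0$, $q$ is real for $\arg\zeta=\alpha$, and
\begin{equation}\label{eq:q}
|q(\zeta)-1|\le C|\zeta|^{-1/2}\ \text{ if }|\zeta|\ge2,\qquad\quad|q(\zeta)|\le C|\zeta|^{\mu}\ \text{ if }|\zeta+\ir|\ge\sin\delta .
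\end{equation}
For the second bound, use (a) when $|\zeta|\ge1$, and $g(\zeta)=\zeta^{\mu-1}g(1/\zeta)$ when $|\zeta|\le1$.

\subsection{The Peters solution and its boundary values}
Let $P$ be the path which comes from infinity along $\arg\zeta=-\gamma$, follows the circle $|\zeta|=2$ anticlockwise, and returns to infinity along $\arg\zeta=\alpha+\gamma$. Define
\[
f(z)=\frac1{2\pi\ir}\int_P\er^{z\zeta}q(\zeta)\frac{\dr\zeta}{\zeta},\qquad\phi_\alpha=\frac{\Re f}{|g(-\ir)|}.
\]
If $z\in\overline{\Sct\alpha}\setminus\{0\}$ and $\zeta$ lies on either ray, then $\gamma\le|\arg(z\zeta)|\le\alpha+\gamma$, and hence
\begin{equation}\label{eq:decay}
|\er^{z\zeta}|\le\er^{-|z\zeta|\sin\delta}.
\end{equation}
Thus $f$ is holomorphic near $\overline{\Sct\alpha}\setminus\{0\}$.

Let $P_0$ be the path of the same kind with rays $\arg\zeta=\pm\gamma$. Conjugation reverses its orientation. So if $H$ is meromorphic in $|\arg\zeta|\le\gamma$, integrable along $P_0$ and real for $\zeta>0$, then $\frac1{2\pi\ir}\int_{P_0}H\,\dr\zeta$ is real.

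For $z=x>0$, we may turn the outgoing ray of $P$ to $\arg\zeta=\gamma$, since \eqref{eq:decay} remains valid and there are no poles in $|\zeta|\ge2$. This gives
\[
f'(x)+\ir f(x)=\frac1{2\pi\ir}\int_{P_0}\er^{x\zeta}g(\zeta)\,\dr\zeta\in\mathbb R .
\]
Taking imaginary parts, we get $\partial_y\phi_\alpha=\phi_\alpha$ for $\arg z=0$. For $z=\rho\er^{-\ir\alpha}$, we turn instead the incoming ray to $\arg\zeta=\alpha-\gamma$. The path becomes $\er^{\ir\alpha}P_0$, and
\[
f(\rho\er^{-\ir\alpha})=\frac1{2\pi\ir}\int_{P_0}\er^{\rho\zeta}q(\er^{\ir\alpha}\zeta)\frac{\dr\zeta}{\zeta}\in\mathbb R .
\]
By the Cauchy--Riemann equations, $\partial_n\phi_\alpha=0$ for $\arg z=-\alpha$.

\subsection{Asymptotics as $z\to0$ and as $z\to\infty$}
Since $\int_P\er^{z\zeta}\,\dr\zeta=0$, we have
\[
f'(z)=\frac1{2\pi\ir}\int_P\er^{z\zeta}\bigl(q(\zeta)-1\bigr)\,\dr\zeta .
\]
By \eqref{eq:q} and \eqref{eq:decay}, $|f'(z)|\le C|z|^{-1/2}$ for $|z|\le1$. So $\phi_\alpha$ is of class $H^1$ near the vertex.

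Finally, shrink the circular part of $P$ to the origin, as the second bound in \eqref{eq:q} allows. We cross the pole at $-\ir$ and obtain
\[
f(z)=g(-\ir)\er^{-\ir z}+f_1(z),
\]
where $f_1$ is the same integral taken over the two full rays. These stay at distance at least $\sin\delta$ from $-\ir$. Hence, by \eqref{eq:q} and \eqref{eq:decay},
\[
|f_1^{(j)}(z)|\le C\int_0^\infty\er^{-t|z|\sin\delta}\,t^{\mu+j-1}\,\dr t\le C|z|^{-\mu-j},\qquad j=0,1.
\]
By Lemma \ref{lem:ell}, $g(-\ir)=|g(-\ir)|\er^{\ir\chi_\alpha}$ and $|g(-\ir)|\ge1/C$. As $\Re(\er^{\ir\chi_\alpha}\er^{-\ir z})=\er^y\cos(x-\chi_\alpha)$, this proves \eqref{eq:peters}. \qed

\end{document}
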